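\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\check{R}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ot}{\otimes}
\newcommand{\dd}{\cdot\cdot}
\newcommand{\bw}{\bar w}
\newcommand{\bt}{\bar\theta}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\allowdisplaybreaks

\title{Solutions to the constant Yang--Baxter equation:\\
additive charge conservation in four and more dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hietarinta, Martin and Rowell classified the additive charge-conserving solutions
of the constant Yang--Baxter equation in dimension $3$, in six cases determined by
which of four mixing parameters vanish. In dimension $N$ the mixing parameters
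form four classes, and the same six cases arise when each class is either zero or
nowhere zero. We solve the five non-generic cases for every $N\ge4$. They give the
coloured Jones, Akutsu--Deguchi--Ohtsuki and Cremmer--Gervais matrices, and three
further types in dimension $4$. The generic case has no solution for $N=4$. For
$N=5$ it has a single Galois orbit of sporadic solutions, defined over the $24$th
cyclotomic field. For $N\ge6$ it has no solution in which $2(N-5)$ further
specified entries are non-zero.
\end{abstract}

\section{Introduction}

Let $V=\C^N$ have basis $\ket0,\dots,\ket\nu$, where $\nu=N-1$. By a
\emph{solution} we mean an invertible operator $R$ on $V\ot V$ that satisfies the
constant Yang--Baxter equation
\begin{equation}\label{ybe}
R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}.
\end{equation}
Hietarinta found all solutions for $N=2$ \cite{Hi}. In higher dimensions,
classification has required an ansatz. Martin and Rowell \cite{MR} treated, for
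all $N$, strict charge conservation (SCC), in which $\bra{kl}R\ket{ij}=0$ unless
$\{k,l\}=\{i,j\}$. Hietarinta, Martin and Rowell \cite{HMR} weakened this to
additive charge conservation (ACC),
\begin{equation}\label{acc}
\bra{kl}R\ket{ij}=0\quad\text{unless}\quad k+l=i+j,
\end{equation}
and listed the ACC solutions for $N=3$. We know of no ACC classification for
larger $N$; see \cite{MRT,MR2} for recent accounts of the subject. Examples are
known in every dimension, notably the coloured Jones \cite{KR},
Akutsu--Deguchi--Ohtsuki (ADO) \cite{ADO} and Cremmer--Gervais \cite{CG} matrices.

The entries allowed by ACC but not by SCC are the \emph{mixing parameters}. They
fall into four natural classes (\S\ref{ss:present}). We call a solution
\emph{uniform} if each class is either identically zero or nowhere zero. For
$N=3$ each class has one member, so every solution is uniform. The uniform
problem is thus an extension of the problem of \cite{HMR}, with its six cases,
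to all $N$.

We solve this problem for every $N\ge4$, with one proviso: in the generic case
(all mixing parameters non-zero), and only for $N\ge6$, we assume the additional
non-vanishing condition \eqref{star}. The generic case has the least expected
answer. The Temperley--Lieb family of \cite{HMR} has no counterpart for $N=4$, a
sporadic solution appears for $N=5$, and there is nothing after that. We have not
found the five-dimensional solution in the literature.

Section~\ref{s:setup} fixes notation, symmetries and the forms of \eqref{ybe}
that we use. Section~\ref{s:sol} goes through the cases, beginning with the
generic one, and ends with the classification, Theorem~\ref{main}.
Section~\ref{s:an} describes the sporadic representation, and shows that without
uniformity the number of vanishing patterns grows exponentially in $N^3$. No
proof relies on machine computation.

\section{The setup}\label{s:setup}

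Let $P$ be the flip, and put $\R=PR$, $\R_1=\R\ot1$, $\R_2=1\ot\R$. Then
\eqref{ybe} is equivalent to
\begin{equation}\label{braid}
\R_1\R_2\R_1=\R_2\R_1\R_2 .
\end{equation}

\subsection{Presenting matrices}\label{ss:present}

Write $[kl|ij]=\bra{kl}\R\ket{ij}$. The \emph{charge} of a basis tensor is the
sum of its labels. \emph{Block $m$} is the charge $m$ part of $V\ot V$, ordered by
increasing first label. The first three blocks of $\R$ are written
\begin{equation}\label{blocks}
[1]\quad\begin{bmatrix}a&b\\c&d\end{bmatrix}\quad
\begin{bmatrix}*&x_1&*\\x_2&q&x_3\\ *&x_4&*\end{bmatrix},\qquad t=bc,
\end{equation}
where we have scaled $[00|00]$ to $1$. In a mixing parameter $[kl|ij]$ one pair
of labels lies strictly between the labels of the other pair. The four classes
are
\[
X_1:\ k<i,j<l,\qquad X_2:\ i<k,l<j,\qquad X_3:\ j<k,l<i,\qquad X_4:\ l<i,j<k .
\]
Thus $x_r\in X_r$.

\subsection{Symmetries}\label{ss:sym}

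The following operations preserve \eqref{braid}, ACC and uniformity. The first
four are those of \cite{HMR}.
\begin{enumerate}
\item \textbf{Scaling} by a non-zero number.
\item \textbf{Transposition}, which gives $X_1\leftrightarrow X_2$,
$X_3\leftrightarrow X_4$.
\item \textbf{Left-right} (LR) symmetry $\R\mapsto P\R P$, which gives
$X_1\leftrightarrow X_4$, $X_2\leftrightarrow X_3$.
\item \textbf{Charge reversal} $\ket j\mapsto\ket{\nu-j}$. Its composite with LR,
$\ket{ij}\mapsto\ket{\nu-j,\nu-i}$, preserves each class. We call this composite
\emph{reflection}.
\item \textbf{Gauge}: conjugation by $G\ot G$ with $G$ diagonal.
\item \textbf{Twist}: $[kl|ij]\mapsto z^{k-i}[kl|ij]$ with $z\ne0$. This is a
DS-move in the sense of \cite{MR2}.
\end{enumerate}

\subsection{The equations}

We use the standard operator form of \eqref{braid} \cite{FRT}. Define $T_{ij}$ by
$\R(\ket j\ot v)=\sum_iT_{ij}v\ot\ket i$, so that
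$T_{ij}\ket k=[k+j-i,i\,|jk]\,\ket{k+j-i}$. Then \eqref{braid} says that
\[
\sum_{i,k}[i'k'|ik]\,T_{ij}T_{kl}=\sum_{i,k}T_{i'i}T_{k'k}\,[ik|jl].
\]
We call this \emph{equation $(i'k'|jl)$}. The part of \eqref{braid} with first
input label $j$ and last output label $0$ says that $\R$ commutes with
\[
\Delta_j=\sum_mT_{mj}\ot T_{0m}.
\]
Put $A=T_{00}$, $B=T_{01}$, $C=T_{10}$, $D=T_{11}$, and write
$A\ket k=A_k\ket k$, $D\ket k=D_k\ket k$, $B\ket{k-1}=B_k\ket k$. Then $B_1=d$,
and $B_k\in X_4$ for $k\ge2$.

\begin{lemma}\label{l1}
Either block $1$ is the identity, or $ad=0$, $bc\ne0$ and $x_1x_3=x_2x_4=0$.
If $a=0$ and $X_4$ is nowhere zero, then $d=1-t$, and $A=1$ after a twist.
\end{lemma}

\begin{proof}
In charge $1$, \eqref{braid} gives $abd=acd=ad(a-d)=a(1-a-bc)=0$. So block $1$ is
the identity if $ad\ne0$. Otherwise $bc\neq0$ by invertibility. Equation
$(01|01)$ is $bCB=cBC$, which on $\ket1$ gives $bx_2x_4=acd=0$. By LR,
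$x_1x_3=0$. If $a=0$, then $(00|01)$ and $(00|10)$ read $AB=cBA$ and
$BA=bAB+dBA$. Hence $A_k=c^k$ and $d=1-t$.
\end{proof}

With $E=\R-1$, equation \eqref{braid} also takes the form
\begin{equation}\label{theta}
\Theta:=E_1\R_1+E_1E_2E_1=E_2\R_2+E_2E_1E_2 .
\end{equation}

\begin{lemma}\label{l2}
If block $1$ is the identity and some $x_r\ne0$, then block $2$ of $E$ has rank
one, and its four corner entries are non-zero.
\end{lemma}

\begin{proof}
In charge $2$ the first expression for $\Theta$ involves only triples ending in
$0$, and the second only triples beginning with $0$. So
$\Theta=\epsilon\ket{020}\bra{020}$. For block $2$ of $E$ this gives
\[
E\R+\bra{20}E\ket{20}\,E\ket{02}\bra{02}E=\epsilon\ket{02}\bra{02}.
\]
The image of the block is therefore spanned by $E\ket{02}$ and
$\epsilon\ket{02}$. By LR it is also spanned by $E\ket{20}$ and
$\epsilon\ket{20}$. If $\epsilon\ne0$, the image is the span of
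$\ket{02},\ket{20}$. Then $x_2=x_3=0$, and $x_1=x_4=0$ by transposition. So
$\epsilon=0$, and each outer column spans the image. The same holds for rows.
\end{proof}

\section{The solutions}\label{s:sol}

From now on $N\ge4$, and $\R$ is a uniform ACC solution that is not SCC. Up to
symmetry, the non-zero classes are as follows, numbered as in \cite{HMR}:
\begin{enumerate}
\item $X_1,X_2,X_3,X_4$. See \S\ref{ss:gen} and \S\ref{ss:gen2}.
\item $X_1,X_2,X_3$. See \S\ref{ss:none}.
\item $X_3,X_4$. See \S\ref{ss:tri}.
\item $X_1,X_3$. See \S\ref{ss:none}.
\item $X_1,X_4$. See \S\ref{ss:cg}.
\item $X_4$. See \S\ref{ss:tri}.
\end{enumerate}

\subsection{The generic solutions}\label{ss:gen}

Let $w$ be a primitive $8th$ root of unity and $\theta$ a primitive $6th$ root of
unity. Write $\bw,\bt$ for their inverses, and put $p=w+\bw$, so that $p^2=2$.
Define two arrays, with rows and columns indexed by $0,\dots,4$:
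\[
(u_{ij})=\begin{bmatrix}
\cdot&\cdot&w^3&w\bt&w^3\theta\\
\cdot&-w&w^3&\bt&w\bt\\
1&-w&p(w-1)&w^3&w^3\\
1&-w&-w&-w&\cdot\\
1&1&1&\cdot&\cdot\end{bmatrix},\quad
(p_{ij})=\begin{bmatrix}
\cdot&\cdot&w^2&p\bt&w^2\theta\\
\cdot&p&-w^2&w^2\bt&p\bt\\
-w^2&w^2&p&-w^2&w^2\\
p\theta&-w^2\theta&w^2&p&\cdot\\
-w^2\bt&p\theta&-w^2&\cdot&\cdot\end{bmatrix}.
\]
Put $v_{ij}=p_{ij}/u_{ij}$, $u^m=\sum_{i+j=m}u_{ij}\ket{ij}$,
$v^m=\sum_{i+j=m}v_{ij}\bra{ij}$, and
\begin{equation}\label{spor}
\R=1-wU,\qquad U=\sum_{m=2}^6u^mv^m .
\end{equation}

\begin{proposition}\label{gen}
(I) The operator \eqref{spor} is a Case 1 solution with $N=5$.

\noindent (II) Case 1 has no solution for $N=4$. For $N=5$ every solution is of
the form \eqref{spor}, up to symmetry. For $N\ge6$ there is no solution satisfying
\begin{equation}\label{star}
[m0|0m]\,[0m|m0]\ne0\qquad(5\le m\le\nu).
\end{equation}
\end{proposition}

\begin{proof}[Proof of (I)]
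Each anti-diagonal of $(p_{ij})$ sums to $p$. So $U^2=pU$, the eigenvalues of
$\R$ are $1$ and $-w^2$, and \eqref{theta} becomes
\begin{equation}\label{hecke}
U_1U_2U_1-U_1=U_2U_1U_2-U_2 .
\end{equation}
In charge $n$, with $j=n-i-k$, define square matrices
\begin{equation}\label{MM}
M_{ik}=v_{ij}u_{jk},\qquad M'_{ik}=u_{ij}v_{jk}.
\end{equation}
Here $i,k$ run over the labels for which $u^{n-i},u^{n-k}$ are defined. Then
\[
U_1(\ket i\ot u^{n-i})=\sum_kM_{ik}\,u^{n-k}\ot\ket k,\qquad
U_2(u^{n-k}\ot\ket k)=\sum_iM'_{ik}\,\ket i\ot u^{n-i}.
\]
So both sides of \eqref{hecke} vanish in charge $n$ if $MM'^T=1$. This holds for
$n\le5$; the matrices are displayed in Appendix~\ref{app}. Both arrays are
invariant under reflection, which settles $n\ge7$.

For $n=6$ put $(a_0,\dots,a_4)=(-w,w^2,1,w^3\bt,w^3\theta)$ and $b_i=a_{4-i}$.
The arrays satisfy
\[
a_ku_{ij}=b_iu_{jk},\qquad \theta^{2-k}p_{ij}=\theta^{i-2}p_{jk}\qquad(i+j+k=6).
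\]
With $a'_k=\theta^{2-k}/a_k$ and $b'_i=\theta^{i-2}/b_i$ we obtain a vector and a
covector
\[
\xi=\sum_ka_k\,u^{6-k}\ot\ket k=\sum_ib_i\ket i\ot u^{6-i},\qquad
\xi'=\sum_ka'_k\,v^{6-k}\ot\bra k=\sum_ib'_i\bra i\ot v^{6-i}.
\]
Identity \eqref{six} in the Appendix says that $M'M^T=1+bb'^T$. So the right side
of \eqref{hecke} is $\xi\xi'$. Also $\det(M'M^T)=1+\sum_i\theta^{i-2}=2$,
$M'a=pb$ and $b'^TM'=pa'^T$. Conjugating by $M'$ gives $M^TM'=1+aa'^T$. So the
left side of \eqref{hecke} is $\xi\xi'$ too.
\end{proof}

\subsection{Case 1: proof of completeness}\label{ss:gen2}

We now prove Proposition~\ref{gen}(II). The argument studies the lowest
component of the space of antisymmetric $3$-tensors. Such spaces are a standard
tool for Hecke symmetries \cite{Gu}, but we assume no Hecke relation.

By Lemma~\ref{l1}, $E$ vanishes on blocks $0$ and $1$. Let $\Lambda$ be the image
of $E$, and put $\Omega=(\Lambda\ot V)\cap(V\ot\Lambda)$. A subscript on these
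spaces indicates charge. For $\xi\in\Omega$, the slices $\xi_{i\dd}$ and
$\xi_{\dd k}$, with first or last label fixed, lie in $\Lambda$. Let $n\le\infty$
be the least charge occurring in $\Omega$. The image of $\Theta$ lies in
$\Omega$, so in charges below $n$
\begin{equation}\label{TL}
E_1E_2=-\R_1\ \text{ on }\Lambda\ot V,\qquad E_2E_1=-\R_2\ \text{ on }V\ot\Lambda .
\end{equation}
By \eqref{braid}, $\Phi=\R_1^{-1}\R_2^{-1}\R_3^{-1}$ maps $\Omega\ot V$
bijectively onto $V\ot\Omega$. We use two facts repeatedly.
\begin{itemize}
\item[(F1)] For $m<n$, no non-zero $\eta\in\Lambda_m$ has all its first labels
$\le1$, or all its second labels $\le1$. In the first case
$E_1(\ket0\ot\eta)=0$, contrary to \eqref{TL}. The second case follows by LR.
\item[(F2)] For $2\le m\le\nu$, $\Phi\ket{0m00}$ is not a multiple of
$\ket{00m0}$. Otherwise $\R\ket{0m}$ would be a multiple of $\ket{m0}$.
\end{itemize}
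Ranks of blocks refer to $E$. Every row and column of a block of size $\ge3$
contains a mixing parameter. So if such a block has rank one, it is a multiple of
$u^mv^m$ with all coefficients $u_{ij},v_{ij}$ non-zero.

\paragraph{Step 1: the blocks of charge at most $4$.}
Suppose that $m\le\min(n,\nu+1)$ and that blocks $2,\dots,m-1$ have rank one. We
claim that $m<n$. Let $\xi\in\Omega_m$. Since $\xi_{1,0,m-1}=0$, the slice
$\xi_{1\dd}$ vanishes. This forces $\xi_{\dd k}=0$ for all $k\ge1$. By LR, also
$\xi_{i\dd}=0$ for $i\ge1$. So $\Omega_m\subseteq\C\ket{0m0}$, and (F2) gives
$\Omega_m=0$.

Now apply \eqref{TL} to $\ket0\ot\eta$ with $\eta\in\Lambda_m$. The part with
first label $i$ gives
\begin{equation}\label{row}
\sum_{j+k=m-i}\eta_{m-k,k}\,\bra{ij}E\ket{0,m-k}\,v_{jk}=0\qquad(1\le i\le m-2).
\end{equation}
For $i\ge2$ the coefficient with $j=0$ is non-zero. Together with (F1), this
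shows that $\eta$ is determined by $\eta_{m0}$ and $\eta_{m-1,1}$. The argument
used only $\Theta=0$ in charge $m$, so we may transpose it and apply LR:
\begin{equation}\label{span}
\Lambda_m\text{ is spanned by }E\ket{0m}\text{ and }E\ket{1,m-1}.
\end{equation}

Block $2$ has rank one by Lemma~\ref{l2}. So does block $3$, because \eqref{row}
determines $\eta_{21}$ from $\eta_{30}$. Let $\R u^2=\lambda u^2$. By \eqref{TL},
$\R_2E_2=E_2\R_1$ on $\Lambda\ot V$ in charges below $n$. Applying this to
$u^2\ot\ket{m-2}$ shows that $\R u^m=\lambda u^m$ for every rank one block with
$m<n$. Choose $\gamma$ with $\gamma^2=-\lambda$ and put $U=E/\gamma$. Write the
rank one blocks of $U$ as $u^mv^m$, and put $p_{ij}=u_{ij}v_{ij}$. If $m<n$ and
blocks $2,\dots,m$ have rank one, then in charge $m$, in the notation \eqref{MM},
\begin{equation}\label{orth}
MM'^T=M^TM'=1,\qquad \sum_{i+j=m}p_{ij}=(\lambda-1)/\gamma .
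\end{equation}

In the rest of this subsection $p,w,\theta$ are unknowns. Put
\[
p=p_{11},\quad y=p_{02},\quad \theta=\frac{p_{30}}p,\quad
w=\frac{y\,u_{02}u_{21}^2}{u_{20}u_{12}^2},\quad \kappa=1-p^2,\quad s=y+y^{-1}.
\]
By twist, gauge and rescaling of the $u^m$ we arrange
$u_{20}=u_{11}=u_{30}=u_{21}=1$ and $u_{12}=-y$. Then \eqref{orth} in charges $2$
and $3$ gives
\begin{equation}\label{b23}
\begin{gathered}
u_{02}=yw,\quad v_{02}=1/w,\quad v_{11}=p,\quad v_{20}=1/y,\qquad
\theta+\theta^{-1}=1+ps,\\
u_{03}=w/\theta,\quad v_{03}=p/w,\quad v_{12}=-\kappa,\quad
v_{21}=\kappa/y,\quad v_{30}=p\theta .
\end{gathered}
\end{equation}
In particular $\kappa\ne0$. LR inverts $y,w,\theta$. Transposition inverts $w$
only. Replacing $\gamma$ by $-\gamma$ changes the signs of $p,y,w$.

In charge $4$, the submatrix of $M'$ with $i,k\in\{1,2\}$ involves only blocks
$2$ and $3$, and has determinant $\kappa(p-1/w)$. If $p\neq1/w$, then \eqref{row}
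and (F1) show that $\eta\in\Lambda_4$ is determined by $\eta_{40}$. If $p\ne w$,
it is determined by $\eta_{04}$, by LR. One of these applies, since $p^2\ne1$.
For $N=4$ these coordinates do not exist, so $\Lambda_4=0$. This is absurd, and
\emph{there is no solution for $N=4$}.

For $N\ge5$, block $4$ has rank one, and so $n\ge6$. Arrange $u_{40}=u_{22}=1$.
In charge $4$,
\[
M=\begin{bmatrix}v_{04}&pu_{31}/w&1/w\\ v_{13}&-\kappa&-py\\
v_{22}&\kappa/y&w\end{bmatrix},\qquad
M'=\begin{bmatrix}u_{04}v_{40}&wv_{31}/\theta&ywv_{22}\\
p\theta u_{13}&-\kappa&-\kappa\\ 1/y&p&1/w\end{bmatrix}.
\]
Now \eqref{orth} gives $v_{22}=-p\kappa$ and
\begin{equation}\label{b4}
\begin{gathered}
v_{13}=py\Big(\kappa+\frac yw\Big),\quad u_{13}=-\frac{\kappa+yw}{yp^2\theta},\quad
v_{31}=-p\theta y\Big(\kappa+\frac wy\Big),\quad u_{31}=\frac{\kappa+(yw)^{-1}}{yp^2},\\
v_{04}=-(\kappa+s/w)/w,\qquad u_{04}v_{40}=-w(\kappa+sw),
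\end{gathered}
\end{equation}
together with the constraint
\begin{equation}\label{con}
\kappa\,(p-w-w^{-1})=s .
\end{equation}

\paragraph{Step 2: the blocks of charge at most $n-2$ have rank one.}
By Step 1 and \eqref{star}, the entries $[m0|0m]$ and $[0m|m0]$ are non-zero for
$2\le m\le\nu$. In charge $\nu+k$, the part of $\Theta$ that takes first label
$0$ to first label $\nu$ is
\begin{equation}\label{corner}
[\nu0|0\nu]\;E\ket{0k}\bra{\nu k}E ,
\end{equation}
by the second expression in \eqref{theta}. This is non-zero for
$2\le k\le\nu-2$. Hence $n\le\nu+2$.

Let $0\ne\xi\in\Omega_n$, $l\in\{0,1\}$, $\chi=\Phi(\xi\ot\ket l)$ and
$\bar E=\R^{-1}E$. We have
\[
\bar E_3(\xi\ot\ket l)+E_1\chi
=\xi\ot\ket l-\chi-\bar E_2\R_3^{-1}(\xi\ot\ket l).
\]
The left side lies in $\Lambda\ot\Lambda$ and the right side in
$V\ot\Lambda\ot V$. So this vector lies in $V\ot\Omega$. Its charge is at most
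$n+1$, so its first labels are $\le1$. By (F1) it is zero:
\begin{equation}\label{key}
\bar E_3(\xi\ot\ket l)=-E_1\chi .
\end{equation}

For $l=0$ we have $\chi=\ket0\ot\xi^0$ with $\xi^0\in\Omega_n$, and \eqref{key}
reads
\[
\xi_{\dd k}\ot\bar E\ket{k0}=-E\ket{0m}\ot\xi^0_{m\dd}\qquad(m+k=n,\ m,k\ge2).
\]
So $\xi_{\dd k}=a_kE\ket{0,n-k}$, and by LR $\xi_{i\dd}=b_iE\ket{n-i,0}$, for
$2\le i,k\le n-2$. Comparing the two resulting expressions for $\xi_{2jk}$ and for
$\xi_{ij2}$ shows that the scalars $a_k,b_i$ are all zero or all non-zero. If they
were all zero, the same would hold for $\xi^0$. By (F1) both $\xi$ and $\xi^0$
would then be multiples of $\ket{0n0}$, contrary to (F2). So they are all
non-zero, and $\Omega_n=\C\xi$.

For $l=1$ we can now write $\chi=\rho\ket1\ot\xi+\ket0\ot\xi^+$ with
$\rho\in\C$ and $\xi^+\in\Omega_{n+1}$. For $m+k=n$ and $2\le m\le n-1$,
\eqref{key} reads
\begin{equation}\label{key1}
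\xi_{\dd k}\ot\bar E\ket{k1}
=-\rho\,E\ket{1,m-1}\ot\xi_{m-1,\dd}-E\ket{0m}\ot\xi^+_{m\dd}.
\end{equation}
Take $k=1$. The left side is non-zero, because $\xi_{2,n-3,1}\ne0$. If $n=\nu+2$,
the last term is absent, so $\rho\ne0$. If $n\le\nu+1$, take the coefficient of
$\ket{n-1,0}$ in the first factor. It vanishes on the left, so $\rho$ and
$\xi^+_{n-1,\dd}$ are both zero or both non-zero. They must therefore both be
non-zero.

For $3\le m\le n-2$, \eqref{key1} now shows that $E\ket{1,m-1}$ is a multiple of
$E\ket{0m}$. By \eqref{span} and induction, these blocks have rank one. After
rescaling $a_k$ and $b_i$,
\begin{equation}\label{cubic}
\xi_{ijk}=a_ku_{ij}\quad(2\le k\le n-2),\qquad
\xi_{ijk}=b_iu_{jk}\quad(2\le i\le n-2).
\end{equation}

\paragraph{Step 3: if $n=6$ then $N=5$.}
Take $a_2=1$ and $\eta=\xi_{\dd1}\in\Lambda_5$. Then $\eta_{50}=0$, and
\eqref{cubic} gives $\eta_{41}=b_4=1/(yw)$ and $\eta_{32}=b_3=-u_{31}/y$. So
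\eqref{row} with $i=3$ gives $v_{04}=1/w$. By \eqref{b4} and LR,
\begin{equation}\label{n6}
\kappa+s/w=\kappa+sw=-1 .
\end{equation}
Thus $s=0$ or $w=\pm1$. In the second case we choose the sign of $\gamma$ so that
$w=1$. With \eqref{b23} and \eqref{con}, two possibilities remain:
\begin{itemize}
\item[(i)] $s=0$, $\kappa=-1$, $p=w+w^{-1}$, $\theta+\theta^{-1}=1$;
\item[(ii)] $w=\theta=1$, $p^2=p+1$, $\kappa=-p$, $s=p-1$.
\end{itemize}
Suppose that $N\ge6$. Let $G_{i'i}=\bra{i',5-i'}U\ket{i,5-i}$ and
$h=v_{13}u_{31}$. Apply \eqref{TL} to $\ket1\ot u^4$ and to $\ket2\ot u^3$, and
take the parts with first label $3$. This gives
\[
G_{31}=y(\kappa/w-phu_{31}),\qquad G_{32}=\kappa(\kappa+s/w).
\]
Apply \eqref{TL} to $u^2\ot\ket3$ and take the coefficient of $\ket{320}$:
\[
yw\,G_{52}G_{30}=-v_{13}G_{31}-v_{03}G_{32}
=\frac{yp}{w}\Big(wh^2-\kappa s\big(\kappa+\tfrac sw\big)+\frac\kappa w\Big).
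\]
By \eqref{b4} and \eqref{n6}, $h=(w^{-2}-\kappa)/p$. This equals $1/w$ in case
(i) and $p$ in case (ii). In both cases the right side vanishes. But $G_{52}$ and
$G_{30}$ are non-zero, being mixing entries. So $N=5$.

\paragraph{Step 4: the case $N=5$.}
Here $n=6$. Step 1 for the reflected solution shows that $\R-[44|44]$ vanishes on
blocks $7,8$ and has rank one on blocks $4,5,6$. Comparing the two descriptions
of block $4$ gives $[44|44]=1$ and the same $\lambda$. In particular
$p_{42}p_{24}=1$.

By \eqref{b4}, $p_{13}=y/\theta$ in case (i) and $p_{13}=-p/y$ in case (ii), and
LR gives $p_{31}$. By \eqref{b4} and \eqref{n6}, $p_{40}p_{04}=1$. In both cases
the sum in \eqref{orth} for $m=4$, and the $(1,1)$ entry of $MM'^T=1$ in charge
$5$, give
\[
p_{40}=(y\theta)^{\pm1},\qquad p_{14}p_{40}=py\theta .
\]
By LR, $p_{41}=p\,p_{40}/(y\theta)$. The vector $(U_2U_1-1)(\ket4\ot u^2)$ lies
in $\Omega_6=\C\xi$. Comparing its parts with first labels $4$ and $0$, and using
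$\xi_{402}=u_{40}$ and $\xi_{042}=u_{04}$, gives
$p_{42}p_{20}+p_{41}p_{11}+p_{40}p_{02}-1=p_{40}p_{42}$. That is,
\begin{equation}\label{last}
p_{42}\,(y^{-1}-p_{40})=1-p_{40}\Big(y+\frac{p^2}{y\theta}\Big).
\end{equation}
If $p_{40}=y\theta$, multiply \eqref{last} by its LR image and use
$p_{42}p_{24}=1$. The result is $3=1$ in case (i) and $2+p=1$ in case (ii), both
false. If $p_{40}=1/(y\theta)$ in case (ii), then \eqref{last} reads
$0=-p^2/y^2$. So we are in case (i), with $p_{40}=1/(y\theta)$.

Blocks $2,3,4$ of $U$ are now determined by $y,w,\theta$. By \eqref{cubic} they
determine $\xi$, except for the coefficient $\xi_{141}$. That coefficient is fixed
because $\xi_{1\dd}$ and $\xi_{\dd1}$ are both multiples of $u^5$. So $u^5$ and
$u^6$ are determined up to scalars, and by transposition so are $v^5$ and $v^6$.
The scalars are fixed by $v^mu^m=p\neq0$.

Finally $-\gamma^2=\lambda=1+\gamma p$ gives $\gamma=-w^{\pm1}$, and $y=\pm w^2$.
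By transposition we may take $\gamma=-w$. By the composite of transposition and
LR we may also take $y=w^2$. The solution \eqref{spor} has exactly these
invariants, so $\R$ is equivalent to it.

\paragraph{Step 5: the case $N\ge6$.}
By Step 3, $n\ge7$. We first find $\xi^+\in\Omega_{n+1}$ with
$\xi^+_{i\dd}\ne0$ for some $3\le i\le n-2$. If $n=\nu+2$, take a column of
$\Theta$, using \eqref{corner} with $k=3$. Otherwise take $\xi^+$ from Step 2. Then
$\eta=\xi^+_{\dd2}\in\Lambda_{n-1}$ has $\eta_{n-1,0}\ne0$, and \eqref{row} with
$i=n-3$ shows that $\eta_{n-2,1}$ or $\eta_{n-3,2}$ is non-zero.

For $3\le i,k\le n-2$ the slices of $\xi^+$ lie in rank one blocks. So
$\xi^+_{ijk}=a_k^+u_{ij}=b_i^+u_{jk}$, and as before all $a_k^+,b_i^+$ are
non-zero. Comparison with \eqref{cubic} gives
\[
\frac{u_{j,k+1}}{u_{jk}}=\frac{b_i}{b_i^+}\cdot\frac{a^+_{k+1}}{a_k},\qquad i=n-j-k,
\]
for $(j,k)=(1,2),(1,3),(0,3),(2,2)$. Eliminating the right sides,
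\begin{equation}\label{hex}
u_{14}u_{03}u_{22}=u_{23}u_{04}u_{12}.
\end{equation}
The $(3,1)$ and $(3,2)$ entries of $MM'^T=1$ in charge $5$ are
\[
v_{32}u_{14}v_{40}=\theta y\big((\kappa+yw)(\kappa+w/y)^2-p^2\kappa yw\big),\qquad
v_{32}u_{23}v_{30}=p\theta\kappa(\kappa+sw).
\]
By \eqref{hex}, \eqref{b23} and \eqref{b4}, the first is $y(\kappa+sw)/p$ times
the second. On substituting $p^2=1-\kappa$, this simplifies to
\begin{equation}\label{fin}
w^2=\kappa y^2(1+wy).
\end{equation}
The LR image and the transpose of $\R$ satisfy the same hypotheses. So
\eqref{fin} also holds with $y$ and $w$ inverted independently. Inverting both
gives $w^3=y^5$, and then also $w^{-3}=y^5$. Choose the sign of $\gamma$ so that
$w^3=y^5=1$. Inverting only $w$ now gives $w+y=1+wy$, so $w=1$ or $y=1$. By
\eqref{fin} and \eqref{con} there are three possibilities:
\[
w=y=1:\ \kappa=\tfrac12,\ p=6;\qquad w=1\ne y:\ p=1;\qquad
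y=1\ne w:\ \kappa=-1,\ p=-3 .
\]
Each contradicts $\kappa=1-p^2\ne0$. This proves Proposition~\ref{gen}. \qed

\subsection{Cases 2 and 4}\label{ss:none}

Here $x_1x_3\ne0$, so block $1$ is the identity by Lemma~\ref{l1}. By
Lemma~\ref{l2}, $x_1\ne0$ then forces $x_4\ne0$. Both cases are therefore empty.

\subsection{Cases 3 and 6: $X_1=X_2=0$ and $X_4$ nowhere zero}\label{ss:tri}

Let $[k]=1+Q+\dots+Q^{k-1}$, let $\binom ir_Q$ be the Gaussian binomial, and let
$(z;Q)_r=\prod_{h=0}^{r-1}(1-zQ^h)$. For $t,Q\ne0$ consider
\begin{equation}\label{verma}
\R\ket{ij}=\sum_{r=0}^{\min(i,\nu-j)}\binom ir_{\!Q}\,(tQ^j;Q)_r\,(tQ^j)^{i-r}\,\ket{j+r,i-r}.
\end{equation}
We show that the solutions are exactly the following instances of \eqref{verma}:
\begin{itemize}
\item[3.1] (coloured Jones) $t=Q^{-\nu}$, with $Q^k\ne1$ for $1\le k\le\nu$;
\item[3.2] (ADO) $Q$ a primitive $N$th root of unity, with $tQ^k\ne1$ for $0\le k<\nu$;
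\item[6] (coloured Jones) $N=4$, $t=1$, and $Q$ a primitive cube root of unity.
\end{itemize}

These are known solutions \cite{KR,ADO}. In this normalisation, Bigelow
\cite[\S4]{Bi} shows that \eqref{verma} satisfies \eqref{braid} whenever
$t=Q^{-\nu}$ (his $K,q$ are our $\nu,Q^{-1}$). The entries are polynomial in
$t,Q$, so the formula with $\nu=\infty$ satisfies \eqref{braid} for all $t,Q$. If
$Q$ is a primitive $N$th root of unity, that operator preserves the span of the
tensors having a label $\ge N$, and 3.2 is the quotient. Invertibility and the
vanishing patterns can be read off from \eqref{verma}.

Conversely, let $\R$ be a solution. Since $x_1=0\ne x_4$, Lemmas~\ref{l1}
and~\ref{l2} give $bc\ne0$. Put $a_m=[0m|0m]$ and $b_m=[0m|m0]$. Since
$X_1=X_2=0$,
\[
T_{m0}=a_m\ket0\bra m\quad(m\ge1),\qquad T_{m1}=[1m|1m]\,\ket1\bra m\quad(m\ge2).
\]
Equation $(m0|10)$ on $\ket{m-1}$ gives $a_m=a_{m-1}$ for $m\ge2$, so all $a_m$
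equal $a$. Equation $(02|01)$ on $\ket1$ gives $ab_2=0$. If $a\neq0$, then
$(02|00)$ gives $a=1$, contrary to $a(1-a-bc)=0$. So $a=0$, and we may take $A=1$.
Invertibility gives $b_m\ne0$, so $(0m|11)$ on $\ket{m-1}$ gives $T_{m1}=0$ for
$m\ge2$. Equation $(01|11)$ is $tDB=qBD$. Hence $D_k=tQ^k$ with $Q=q/t$, and
$Q\ne0$ by invertibility. Thus
\[
\R\ket{0j}=\ket{j0},\qquad \R\ket{1j}=tQ^j\ket{j1}+B_{j+1}\ket{j+1,0},\qquad
\Delta_1=B\ot1+D\ot B .
\]

Now allow all labels $k\ge0$, with $D_k=tQ^k$, and $B_k=1$ for $k>\nu$. Put
$F_1=1$ and $F_k=(1-tQ^{k-1})/B_k$ for $k\ge2$. Let $\R_\infty$ be \eqref{verma}
with $\nu=\infty$ and with $(tQ^j;Q)_r$ replaced by
$\prod_{h=1}^rB_{j+h}F_{i+1-h}$. It commutes with $\Delta_1$, by the identity
\[
\binom i{r-1}_{\!Q}(1-tQ^{2i+1-r})+Q^r\binom ir_{\!Q}(1-tQ^{i-r})
=\binom{i+1}r_{\!Q}(1-tQ^i).
\]
Let $\pi$ be the projection that kills the tensors with a label above $\nu$. Then
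$\R\pi=\pi\R_\infty$ on the vectors $\ket{0j}$ and $\ket{1j}$. These generate the
whole space under $\Delta_1$, so $\R\pi=\pi\R_\infty$ everywhere. Applying this to
$\ket{N1}$ gives $[N]F_N=0$. Also, up to non-zero factors, the following numbers
are mixing parameters:
\[
\begin{array}{lll}
[\nu,i-1|i,\nu-1]\sim[i]F_i&\text{in }X_4,&2\le i<\nu,\\[2pt]
{}[1,i-1|i0]\sim(1-t)[i]F_i&\text{in }X_3,&2\le i\le\nu,\\[2pt]
{}[2,i-1|i1]\sim[i]F_i&\text{in }X_3,&3\le i\le\nu .
\end{array}
\]
In Case 3 the second line and $[N]F_N=0$ give the conditions 3.1 or 3.2. In Case
6 the three lines force $t=1$, $\nu=3$, $Q^2\ne1$ and $[3]=0$. In both cases
$F_k\ne0$ for $k\le\nu$. A gauge transformation makes these $F_k$ equal to $1$,
which gives \eqref{verma}.

\subsection{Case 5: $X_2=X_3=0$ and $X_1,X_4$ nowhere zero}\label{ss:cg}

Now $\R$ never brings two labels closer together. Deleting all labels outside an
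interval therefore gives a quotient solution, which we call a \emph{restriction}.
Also $\R$ preserves the span of $\ket{0m},\ket{m0}$. Let $K_m$ be its matrix there.

For $i\ge1$, $T_{i0}$ is a multiple of $\ket0\bra i$. Let $[km|nj]$ be a non-zero
mixing parameter with all labels positive. The $(k,j)$ entries of the four
equations $(0m|0n)$, $(0m|n0)$, $(m0|0n)$, $(m0|n0)$ then give
\[
K_m\,\mathrm{diag}(A_k,A_j)=\mathrm{diag}(A_k,A_j)\,K_n .
\]
If block $1$ were the identity, then $A_1=0$, and the parameter $[13|22]$ would
give $A_2^2=0$, contrary to Lemma~\ref{l2}. So by LR and Lemma~\ref{l1} we may
assume $a=0$, $d=1-t$ and $A=1$. The parameters $[31|22]$ and $[1m|2,m-1]$ now
give $K_m=K_1$ for all $m$. The same argument applies to the reflected solution,
which has the same $K_\nu$. So for some $g\neq0$,
\begin{equation}\label{edge}
\begin{aligned}
\R\ket{0j}&=\ket{j0},&\R\ket{j0}&=t\ket{0j}+d\ket{j0}&&(j>0),\\
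\R\ket{j\nu}&=g^j\ket{\nu j},\qquad&\R\ket{\nu j}&=tg^{-j}\ket{j\nu}+d\ket{\nu j}&&(j<\nu),
\end{aligned}
\end{equation}
and the formulae on the left hold for all $j$.

\paragraph{The Hecke relation.}
Put $H=(\R-1)(\R+t)$. It commutes with $\Delta_1$ and kills each $\ket{0j}$. The
operator $\Delta_1$ is $B\ot1$ plus terms that do not raise the first label. If
$t\ne1$, then all $B_k\ne0$. The $\ket{0j}$ then generate $V\ot V$ under
$\Delta_1$, so $H=0$.

\paragraph{Dimension 4.}
In the gauge $B_2=B_3=1$, the remaining columns are
\begin{equation}\label{four}
\begin{aligned}
\R\ket{11}&=q\ket{11}+\ket{20}+y\ket{02},&
\R\ket{12}&=\alpha\ket{12}+\gamma\ket{21}+\ket{30}+z\ket{03},\\
\R\ket{22}&=q_2\ket{22}+x\ket{31}+x'\ket{13},\quad&
\R\ket{21}&=\beta\ket{12}+\delta\ket{21}+f\ket{30}+z'\ket{03}.
\end{aligned}
\end{equation}
The charge $1$ equations, for the restriction to $\{1,2\}$ and its reflection,
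show that either this restriction is scalar, or $\alpha\delta=0\ne\beta\gamma$.

We check that $H=0$ also when $t=1$. The coefficient of $\ket{13}$ in
$\R\Delta_1\ket{12}=\Delta_1\R\ket{12}$ gives $x'=\alpha(q+\gamma f)$. So
$\alpha\ne0$, and $\delta\ne0$ by LR. The restriction to $\{1,2\}$ is therefore
scalar. Equations $(01|11)$ and $(10|11)$ on $\ket1$ and $\ket2$ give $y=-q$ and
$q^2=1$. Equations $(03|11)$ and $(30|11)$ on $\ket2$ give $z=y$. So $H$ kills
every $\ket{1j}$ as well as every $\ket{0j}$, and these vectors generate.

Thus $H=0$ for all $t$. Given \eqref{edge}, this is equivalent to $H=0$ for the
restriction to $\{1,2\}$, together with
\begin{equation}\label{hk}
y=-q,\qquad z=-\alpha-\gamma f,\qquad z'=-\beta-\delta f,\qquad x'=-q_2x/g .
\end{equation}
Put $q'=d-q$, so that $q,q'$ are $1,-t$ in some order. We have
\begin{gather*}
\Delta_1\ket{11}=\ket{21}+q\ket{12}-qf\ket{03},\qquad
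\Delta_1\ket{12}=\ket{22}+q\ket{13},\\
\Delta_1\ket{21}=\ket{31}+\gamma\ket{22}+\alpha f\ket{13},\qquad
\Delta_2\ket{11}=f\ket{31}+\delta\ket{22}+\beta f\ket{13}.
\end{gather*}
Apply $\R\Delta_j=\Delta_j\R$ in these four instances, and compare all
coefficients except those of $\ket{03}$ and $\ket{13}$:
\begin{align}
&(1-q)(f-1)=0,\qquad \delta=q+q'\gamma,\qquad \beta=t+q'\alpha,\label{e1}\\
&q_2=\alpha+\gamma^2,\qquad x=\gamma+q'g,\label{e2}\\
&\gamma q_2=\beta+\gamma\delta,\qquad d+\gamma x+\alpha fg=\delta+dfg,\label{e3}\\
&(\delta-d)(q_2-q)=0,\qquad (q'+\beta g)f=(d-\delta)x .\label{e4}
\end{align}
Reflection, followed by the scaling and twist that restore \eqref{edge}, replaces
\[
g,\ \gamma,\ q,\ q'\qquad\text{by}\qquad 1/g,\ \ \gamma/g^2,\ \ q_2/g^3,\ \ (d-q_2)/g^3 .
\]
If the restriction to $\{1,2\}$ is not scalar, then $t\ne1$, and
$\alpha+\delta=d$ by the Hecke relation. So there are three subcases.

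\medskip\noindent\emph{Case 5.1: $\beta=\gamma=0$ and $\alpha=\delta=q=q_2$.}
Equations \eqref{e2}--\eqref{e4} give $x=q'g=f=1/g$. So $q'=g^{-2}$, and by
reflection $q'=g^5$. Hence $g^7=1$. If $g\ne1$, then \eqref{e1} gives $q=1$, and
its reflection gives $q=g^3$, which is impossible. So $g=q'=1$.

\medskip\noindent\emph{Case 5.2: $\alpha=0$ and $\delta=d\ne0$.}
Here $\gamma=q_2=1$ and $\beta=t$. By reflection $g^2=1$, and \eqref{e4} gives
$g=1/q$. Since $t\ne1$, we get $q=g=1$. Then $x=d$ and $f=1$.

\medskip\noindent\emph{Case 5.3: $\delta=0$ and $\alpha=d\ne0$.}
Here $\gamma=-q/q'$, $\beta=q'^2$ and $q_2=q$. Then \eqref{e2} gives
$\gamma^2=-q'$, that is, $q^2=-q'^3$. Next \eqref{e3} gives $g=1$, and \eqref{e4}
determines $f$.

\medskip
In every subcase $g=1$ and $q_2=q$. The other parameters are
\begin{equation}\label{list}
\begin{array}{c|c|c|cccc|cc}
&t&q&\alpha&\beta&\gamma&\delta&f&x\\\hline
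5.1&t\ne0&-t&-t&0&0&-t&1&1\\
5.2&t\ne0,1&1&0&t&1&1-t&1&1-t\\
5.3\mathrm a&t^2+t+1=0&1&1-t&t^2&t^2&0&1-t&t^2-t\\
5.3\mathrm b&t^2=-1&-t&1-t&1&t&0&1&1+t
\end{array}
\end{equation}

Conversely, each row satisfies \eqref{e1}--\eqref{e4}. With
\eqref{edge}--\eqref{hk} it defines an operator with $H=0$ and with $X_1,X_4$
nowhere zero. We show that $\mathcal A=\R_1\R_2\R_1-\R_2\R_1\R_2$ vanishes. From
$H=0$ we get $\R_2\mathcal A+\mathcal A\R_1=\R_1\mathcal A+\mathcal A\R_2=d\mathcal A$.
So the kernel and image of $\mathcal A$ are invariant under $\R_1$ and $\R_2$. By
\eqref{edge}, $\mathcal A$ kills $\ket{0jk}$ and $\ket{jk3}$, and hence every
triple containing $0$ or $3$. This leaves charges $3$ to $6$. Reflection acts on
each row as a gauge transformation, so it suffices to treat charges $3$ and $4$.

Let $I$ be the image of $\mathcal A$ in these charges. The restriction to
$\{1,2\}$ is scalar or a standard two-dimensional Hecke solution, so $I$ involves
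only triples containing $0$. Equations \eqref{e1}--\eqref{e4} say that
$\bra{300}$, $\bra{210}$, $\bra{120}$, $\bra{310}$, $\bra{220}$ vanish on $I$.
Applying $\R_1$ adds $\bra{030}$ and $\bra{130}$. Applying $\R_2$, $\R_1$, $\R_2$
in turn adds the $\bra{i0j}$ with $i,j\ge1$, then the $\bra{0ij}$ with $i,j\ge1$,
and then $\bra{003}$. So $I=0$.

Solution 5.1 resembles the operators that D\u{a}sc\u{a}lescu and Nichita attach to
algebras \cite{DN}. Exceptional Hecke solutions at cube roots of unity, as in
5.3a, occur in \cite{FG}. Our claim here is the completeness of the list.

\paragraph{Dimension at least 5.}
For $t\ne0,1$ consider
\begin{equation}\label{CG}
\R\ket{ij}=d\sum_{\substack{k+l=i+j\\ k>\max(i,j)}}\big(\ket{kl}-\ket{lk}\big)+
\begin{cases}\ket{ji}&(i\le j),\\ t\ket{ji}+d\ket{ij}&(i>j).\end{cases}
\end{equation}
Up to transposition, LR and scaling, this is the Cremmer--Gervais solution
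\cite{CG}. Hodges \cite{Ho} gives a direct proof that it satisfies \eqref{braid}.
For $N=4$ it is gauge equivalent to 5.2. We show by induction that it is the only
solution for $N\ge5$.

Let $N=5$. By \eqref{edge} for $\R$ and its restrictions, each of the pairs
$(i,j)=(0,4)$, $(1,4)$, $(1,2)$, $(0,3)$, $(2,3)$ has $[ij|ij]=0$ and $[ji|ji]=d$.
So $t\ne1$, and the restrictions to $\{0,\dots,3\}$ and $\{1,\dots,4\}$ are of
type 5.2.

For any $N\ge5$ we may thus assume that the restrictions to $\{0,\dots,\nu-1\}$
and $\{1,\dots,\nu\}$ are equivalent to \eqref{CG}. They overlap in $\{1,2\}$, so
they have the same scale, orientation, twist and $t$. Choose the gauge in which
$[i+1,i-1|ii]=d$ for all $0<i<\nu$. Both restrictions then equal \eqref{CG}. It
remains to find $f_i=[\nu0|i,\nu-i]$ for $0<i<\nu$, since $H=0$ determines the
entries $[0\nu|i,\nu-i]$ from these.

For $i+j=\nu-1$ with $i,j\ge1$ we have
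$\Delta_1\ket{ij}=d\ket{i+1,j}+d\ket{i,j+1}-df_{i+1}\ket{0\nu}$. The coefficient
of $\ket{\nu0}$ in $\R\Delta_1\ket{ij}=\Delta_1\R\ket{ij}$ then gives $f_i=f_1$ for
$i\le\nu-2$. On $\ket{1,\nu-1}$ and $\ket{\nu-1,1}$, the coefficient of
$\ket{\nu1}$ gives
\[
d^2+f_1=f_1+df_1,\qquad df_1+d^2=df_1+df_{\nu-1}.
\]
So every $f_i$ equals $d$, and $\R$ is \eqref{CG}.

\begin{table}[ht]
\centering
\begin{tabular}{l|llll}
name&$N$&non-zero classes&formula&parameters\\\hline
1 (sporadic)&$5$&all&\eqref{spor}&$w^4=-1$, $\theta^2-\theta+1=0$\\\hline
3.1 (coloured Jones)&$\ge4$&$X_3,X_4$&\eqref{verma}&$Q$; $t=Q^{-\nu}$\\
3.2 (ADO)&$\ge4$&$X_3,X_4$&\eqref{verma}&$t$; $Q$ of order $N$\\\hline
5.1&$4$&$X_1,X_4$&\eqref{list}&$t$\\
5.2 (Cremmer--Gervais)&$\ge4$&$X_1,X_4$&\eqref{CG}&$t$\\
5.3a&$4$&$X_1,X_4$&\eqref{list}&$t$ of order $3$\\
5.3b&$4$&$X_1,X_4$&\eqref{list}&$t$ of order $4$\\\hline
6 (coloured Jones)&$4$&$X_4$&\eqref{verma}&$t=1$, $Q$ of order $3$\\\hline
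\end{tabular}
\caption{The uniform solutions for $N\ge4$. Excluded values of the free parameters
are given in the text. Cases 2 and 4 are empty.}\label{tab}
\end{table}

\medskip
Combining \S\S\ref{ss:gen}--\ref{ss:cg} gives the classification.

\begin{theorem}\label{main}
Let $N\ge4$, and let $\R$ be an invertible uniform solution of \eqref{braid} that
satisfies ACC but not SCC. If $N\ge6$ and all mixing parameters are non-zero,
assume also \eqref{star}. Then, up to the symmetries of \S\ref{ss:sym}, $\R$
appears in Table~\ref{tab}. Every entry of the table is such a solution. \qed
\end{theorem}

\section{Analysis of the solutions}\label{s:an}

\subsection{The sporadic representation}

The operator \eqref{spor} has eigenvalue $1$ with multiplicity $20$, and
eigenvalue $-w^2=\pm i$ with multiplicity $5$. It therefore gives representations
of the Hecke algebras $H_n$ at a fourth root of unity, where $H_3$ is semisimple.
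Write $L_3,L_{2,1},L_{1^3}$ for the simple $H_3$-modules, with the generators
acting by $1$ on $L_3$. The element \eqref{hecke} acts by zero on the first two
and by a non-zero scalar on the third. On $V^{\ot3}$ it is the rank one operator
$\xi\xi'$. The eigenvalue $-w^2$ of $\R_1$ has multiplicity $25$, so
\[
V^{\ot3}\cong76\,L_3\oplus24\,L_{2,1}\oplus L_{1^3}.
\]
Unlike the generic solution for $N=3$, this solution is not of Temperley--Lieb
type. The cubic form $\xi$ plays the part of a quantum determinant, and the
identity $U_1U_2U_1=U_1+\xi\xi'$ has the form of Kuperberg's square relation for
$SL_3$ webs \cite{Ku}.

\subsection{The two hypotheses}

Without uniformity, there are too many vanishing patterns to treat one at a time.
The following elementary construction extends a special case of solution 5.7 of
\cite{HMR}.

\begin{proposition}
Let $S$ be any ACC operator such that $\bra{kl}S\ket{ij}=0$ unless $i,j$ are odd
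and $k,l$ are even. Then $R=1+S$ is a solution. Consequently the mixing parameters
of ACC solutions exhibit at least $2^{N^3/12-O(N^2)}$ vanishing patterns.
\end{proposition}

\begin{proof}
Any two of $S_{12},S_{13},S_{23}$ share a tensor factor, so their product is
zero. Both sides of \eqref{ybe} thus equal $1+S_{12}+S_{13}+S_{23}$. Since
$S^2=0$, $R$ is invertible. The free entries of $S$ are mixing parameters, and
there are $\frac23(N/2)^3+O(N^2)$ of them.
\end{proof}

Condition \eqref{star} enters only through Step 2 of \S\ref{ss:gen2} and formula
\eqref{corner}. Its analogue for $2\le m\le4$ is proved in Step 1. We have not
been able to remove it, so it remains open whether a Case 1 solution with $N\ge6$
can have one of these entries equal to zero.

\appendix
\section{Appendix: The matrices for the sporadic solution}\label{app}

Put $\tau=p(\bw-1)$ and $\sigma=w/(1-w)$. The products below can be checked using
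\[
w^4=-1,\quad p^2=2,\quad \theta+\bt=1,\quad \theta^3=-1,\quad
\sigma\tau=p,\quad p\sigma=w^2+w^3,\quad (1+w)\tau=-2w^2 .
\]
In charge $2$ we have $M=[\bw]$ and $M'=[w]$. In charges $3,4,5$ the pairs $M,M'$
of \eqref{MM} are
\begin{gather*}
\begin{bmatrix}p\bw&-1\\-\bw&p\end{bmatrix},\
\begin{bmatrix}pw&1\\w&p\end{bmatrix};\qquad
\begin{bmatrix}\bw&-p&-\tau\\w^2&1&-pw^2\\-\bw\sigma&w^2&w\end{bmatrix},\
\begin{bmatrix}w&w^2&-w^2\sigma\\p&1&1\\w^3\tau&p&\bw\end{bmatrix};\\
\begin{bmatrix}0&\bw&-p&w^2\\p\bw&\bw&\tau&pw^3\bt\\
-\bw&\sigma&1&\bw\bt\\-w&-w^2\theta&pw^3\theta&0\end{bmatrix},\
\begin{bmatrix}0&-pw^3\bt&-w^2\bt&-w^2\\w^3\theta&w&-w^2\sigma&\bw\\
pw^3\theta&w^2\tau&1&p\bw\\w^3&p&\bw&0\end{bmatrix}.
\end{gather*}
In each case $MM'^T=1$.

In charge $6$ we have $M_{ik}=\Pi_{ik}a_k/b_i$ and $M'_{ik}=\Pi'_{ik}b_i/a_k$,
where $\Pi_{ik}=p_{ij}$ and $\Pi'_{ik}=p_{jk}$ with $j=6-i-k$. Writing
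$\iota=w^2$,
\[
\Pi=\begin{bmatrix}
0&0&\iota\theta&p\bt&\iota\\
0&p\bt&\iota\bt&-\iota&p\\
\iota&-\iota&p&\iota&-\iota\\
p&\iota&-\iota\theta&p\theta&0\\
-\iota&p\theta&-\iota\bt&0&0\end{bmatrix},\qquad
\Pi'=\begin{bmatrix}
0&0&-\iota&p&\iota\\
0&p\theta&\iota&-\iota&p\bt\\
-\iota\bt&-\iota\theta&p&\iota\bt&\iota\theta\\
p\theta&\iota&-\iota&p\bt&0\\
-\iota&p&\iota&0&0\end{bmatrix}.
\]
Multiplying out gives
\begin{equation}\label{six}
(\Pi\,\Pi'^T)_{ii'}=\delta_{ii'}+\theta^{i-2}\qquad(0\le i,i'\le4).
\end{equation}

\begin{thebibliography}{99}
\bibitem{ADO} Y.~Akutsu, T.~Deguchi and T.~Ohtsuki. Invariants of colored links.
\emph{J. Knot Theory Ramifications} 1 (1992), 161--184.
\bibitem{Bi} S.~Bigelow. Bowling ball representations of braid groups.
arXiv:1409.4074.
\bibitem{CG} E.~Cremmer and J.-L.~Gervais. The quantum group structure associated
with non-linearly extended Virasoro algebras. \emph{Comm. Math. Phys.} 134 (1990),
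619--632.
\bibitem{DN} S.~D\u{a}sc\u{a}lescu and F.~Nichita. Yang--Baxter operators arising
from (co)algebra structures. \emph{Comm. Algebra} 27 (1999), 5833--5845.
\bibitem{FG} C.~Fr{\o}nsdal and A.~Galindo. Deformations of multiparameter quantum
$gl(n)$. \emph{Lett. Math. Phys.} 34 (1995), 25--36.
\bibitem{Gu} D.~I.~Gurevich. Algebraic aspects of the quantum Yang--Baxter
equation. \emph{Leningrad Math. J.} 2 (1991), 801--828.
\bibitem{Hi} J.~Hietarinta. All solutions to the constant quantum Yang--Baxter
equation in two dimensions. \emph{Phys. Lett. A} 165 (1992), 245--251.
\bibitem{HMR} J.~Hietarinta, P.~Martin and E.~C.~Rowell. Solutions to the constant
Yang--Baxter equation: additive charge conservation in three dimensions.
\emph{Proc. R. Soc. A} 480 (2024), 20230810. arXiv:2310.03816.
\bibitem{Ho} T.~J.~Hodges. The Cremmer--Gervais solution of the Yang--Baxter
equation. arXiv:q-alg/9712036.
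\bibitem{KR} A.~N.~Kirillov and N.~Yu.~Reshetikhin. Representations of the algebra
$U_q(sl(2))$, $q$-orthogonal polynomials and invariants of links. In
\emph{Infinite-dimensional Lie algebras and groups}, World Scientific, 1989,
285--339.
\bibitem{Ku} G.~Kuperberg. Spiders for rank 2 Lie algebras. \emph{Comm. Math.
Phys.} 180 (1996), 109--151.
\bibitem{MR} P.~Martin and E.~C.~Rowell. Classification of spin-chain braid
representations. arXiv:2112.04533.
\bibitem{MR2} P.~P.~Martin and E.~C.~Rowell. Notions of equivalence among constant
Yang--Baxter operators: to $\infty$-equivalence and beyond. arXiv:2609.38290.
\bibitem{MRT} P.~P.~Martin, E.~C.~Rowell and F.~Torzewska. A categorical
perspective on braid representations. arXiv:2506.07950.
\bibitem{FRT} N.~Yu.~Reshetikhin, L.~A.~Takhtadzhyan and L.~D.~Faddeev.
Quantization of Lie groups and Lie algebras. \emph{Leningrad Math. J.} 1 (1990),
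193--225.
\end{thebibliography}
\end{document}
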